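\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\calV}{\mathcal V}
\newcommand{\calE}{\mathcal E}
\newcommand{\calM}{\mathcal M}
\newcommand{\calW}{\mathcal W}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calL}{\mathcal L}
\newcommand{\calC}{\mathcal C}
\newcommand{\vv}{\mathbf v}
\newcommand{\uu}{\mathbf u}
\newcommand{\w}{\mathbf w}
\newcommand{\ee}{\mathbf e}
\newcommand{\zero}{\mathbf 0}
\newcommand{\g}{\mathfrak g}
\newcommand{\rmG}{\mathrm G}
\newcommand{\git}{/\!/}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
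\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Li}{Li}

\begin{document}
\title{Virtual Betti numbers of singular quiver varieties via counting nilpotent modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hausel's generating function for the Poincar\'e polynomials of Nakajima quiver varieties is extended to every central value of the moment map. The quotients are then singular in general, and the extension computes the weight polynomial of their ordinary cohomology. Closed formulas are obtained at all dominant values, and for the Hilbert schemes of points on all Kleinian singularities (refining the Euler number formula of Gyenge--N\'emethi--Szendr\H oi and Nakajima). As an application, infinitely many of these Hilbert schemes are shown to have odd cohomology, so the extension cannot hold for the Poincar\'e polynomial itself.
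\end{abstract}

Let $Q=(\calV,\calE)$ be a finite quiver, in which loops and multiple edges are allowed. Put
$$\langle\alpha,\beta\rangle=\sum_{i\in\calV}\alpha_i\beta_i-\sum_{e:i\to j}\alpha_i\beta_j,\qquad (\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle .$$
For $\vv,\w\in\N^\calV$ let $\M$ be the space of tuples of linear maps $x_e:\C^{\vv_i}\to\C^{\vv_j}$ and $y_e:\C^{\vv_j}\to\C^{\vv_i}$ for the edges $e:i\to j$, and $I_i:\C^{\w_i}\to\C^{\vv_i}$ and $J_i:\C^{\vv_i}\to\C^{\w_i}$ for the vertices. The group $\rmG=\prod_i\mathrm{GL}_{\vv_i}$ acts on $\M$ with moment map $\mu=\sum_e[x_e,y_e]+\sum_iI_iJ_i$. A vector $\xi\in\C^\calV$, which we call the \emph{level}, gives a central element of the Lie algebra and the affine quiver variety
$$\calM_\xi(\vv,\w)=\mu^{-1}(\xi)\git\rmG .$$

At the level $\xi=(1,\dots,1)$ this variety is smooth, and its cohomology is pure and even. Write $P(\vv,\w)=\sum_jb_{2j}q^j$ for its Poincar\'e polynomial in the variable $q=t^2$, and set $P(\vv,\w)=0$ if $\vv$ has a negative entry. Hausel \cite{H06,H10} proved that
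\begin{equation}\label{hausel}
\sum_\vv P(\vv,\w)\,q^{\langle\vv,\vv\rangle-\w\cdot\vv}\,T^\vv=\frac{\Phi(\w)}{\Phi(\zero)},\qquad
\Phi(\w)=\sum_{\alpha_1\ge\alpha_2\ge\cdots}q^{-\w\cdot\alpha_1}\prod_{k\ge1}\frac{q^{\langle\alpha_k,\alpha_k\rangle}T^{\alpha_k}}{(q)_{\alpha_k-\alpha_{k+1}}}.
\end{equation}
Here $(q)_\beta=\prod_i\prod_{j=1}^{\beta_i}(1-q^j)$, and the $\alpha_k\in\N^\calV$ are the columns of the partitions in \cite{H06}. All decreasing sequences in this paper are eventually zero.

At special levels $\calM_\xi(\vv,\w)$ is singular. Poincar\'e duality then fails, so counting its points no longer computes its ordinary cohomology. We study the \emph{weight polynomial}
$$\calW(X)=\sum_{i,m}(-1)^i\dim\mathrm{Gr}^W_mH^i(X,\mathbb Q)\,q^{m/2}$$
of $X=\calM_\xi(\vv,\w)$, and denote it by $\calW_\xi(\vv,\w)$. It equals $P(\vv,\w)$ at the level $(1,\dots,1)$, and its value at $q=1$ is always the Euler number. Theorem~\ref{all} determines it for all $Q$, $\vv$, $\w$ and $\xi$.

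We reduce the problem to a different count. Following \cite{CB01}, add to $Q$ a vertex $\infty$ with $\w_i$ edges $\infty\to i$, and let $\Pi$ be the preprojective algebra of the enlarged quiver. Points of $\M$ are representations of the double of this quiver of dimension $(1,\vv)$, and points of $\mu^{-1}(0)$ are $\Pi$-modules. We call a representation \emph{framed} or \emph{unframed} if its dimension at $\infty$ is $1$ or $0$ respectively. It is \emph{nilpotent} if all its composition factors are vertex simples $\Sigma_i$, on which every edge acts by zero.

For $\theta\in\R^\calV$, a framed representation is \emph{$\theta$-semistable} if $\theta\cdot\dim U\ge0$ for its unframed subrepresentations $U$, and $\theta\cdot\dim U\le0$ for its unframed quotients $U$. This is King's condition \cite{King} with $\theta_\infty=-\theta\cdot\vv$, and the words stable and polystable are used accordingly.

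A vector $\alpha$ with $0\le\alpha\le\vv$ and $\xi\cdot\alpha=0$ will be called a \emph{zero} of $\xi$. Let $\mathfrak z\subset\R^\calV$ be the annihilator of the zeros of $\xi$. It is a rational subspace and $\xi\in\mathfrak z\otimes\C$, so a general integral vector of $\mathfrak z$ has the same zeros as $\xi$.

\begin{proposition}\label{main}
Let $\theta\in\Z^\calV$ have the same zeros as $\xi$. Suppose that, over all finite fields $\F_q$ of large characteristic, the number of isomorphism classes of nilpotent $\theta$-polystable $\Pi$-modules of dimension $(1,\vv)$ is given by one rational function $F\in\mathbb Q(q)$. Then
$$\calW_\xi(\vv,\w)=\calW\big(\mu^{-1}(0)\git_\theta\rmG\big)=F(q).$$
\end{proposition}

\begin{proof}
Consider the family $\calY=\{(m,z)\in\M\times\C:\mu(m)=z\xi\}\git_\theta\rmG$ over $\C$. We first show that it is topologically trivial, using hyperk\"ahler rotation as in Nakajima's appendix to \cite{CBVdB}.

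Let $K\subset\rmG$ be the product of the unitary groups, and let $(\mu_1,\mu_2,\mu_3)$ be its hyperk\"ahler moment map, with $\mu=\mu_2+\sqrt{-1}\mu_3$. For $\zeta\in(\R^\calV)^3$ let $Z(\zeta)$ be the quotient of the fibre over $\zeta$ by $K$. By the Kempf--Ness theorem \cite{King}, a $\rmG$-orbit meets $\mu_1^{-1}(\zeta_1)$ exactly when it is $\zeta_1$-polystable, and it then does so in one $K$-orbit. In this way $\calY$ is homeomorphic to the family $Z(\theta,\mathrm{Re}\,z\xi,\mathrm{Im}\,z\xi)$.

Suppose that $\zeta_1\in\mathfrak z$ and that $\eta=\zeta_2+\sqrt{-1}\zeta_3$ has the same zeros as $\xi$. Let $U$ be an unframed subrepresentation or quotient of a point of $\mu^{-1}(\eta)$. Taking traces gives $\eta\cdot\dim U=0$, hence $\zeta_1\cdot\dim U=0$. So every point of $\mu^{-1}(\eta)$ is $\zeta_1$-semistable, and the polystable points are the semisimple ones. In particular $\calY_1=\calM_\xi(\vv,\w)$, and the natural map $Z(\zeta)\to\calM_\eta(\vv,\w)$ is bijective.

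The map $m\mapsto(\mu_1(m),[m])$, with $[m]\in\M\git\rmG$, is proper, because it is given by homogeneous functions whose only common zero is $0$. So our bijection is a homeomorphism, also in continuous families. We may therefore replace $\zeta_1$ by $0$ in such a family without changing its topology. A suitable unit quaternion permutes the three $\mu_i$ cyclically, so the same holds for the other two coordinates. We get homeomorphisms of families
$$Z(\theta,\mathrm{Re}\,z\xi,\mathrm{Im}\,z\xi)\cong Z(\theta,0,\mathrm{Im}\,z\xi)\cong Z(\theta,0,0).$$
At each step the hypothesis holds because all three coordinates lie in $\mathfrak z$ and one of the two kept fixed is $\theta$. Hence the restrictions from $H^*(\calY)$ to $H^*(\calY_1)$ and to $H^*(\calY_0)$ are isomorphisms of mixed Hodge structures.

The morphism $\calY_0\to\calM_\zero(\vv,\w)$ is projective, and equivariant for the scaling action of $\C^\times$, which contracts the target to the origin. So $\calY_0$ has the same cohomology as the projective fibre $\calL_\theta$ over the origin. Spread $\calL_\theta$ out over a localization of $\Z$. In large characteristic its geometric points are the classes of nilpotent polystable modules. Their automorphism groups are connected, so Lang's theorem gives $|\calL_\theta(\F_q)|=F(q)$. A rational function taking integer values at infinitely many integers is a polynomial. By Katz's theorem \cite{Katz}, a counting polynomial is the weight polynomial of cohomology with compact support. As $\calL_\theta$ is projective, $F=\calW(\calL_\theta)$.
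\end{proof}

To count modules we use Crawley-Boevey's formula \cite[Lemma 1]{CB00}, valid for finite dimensional $\Pi$-modules over any field:
\begin{equation}\label{ext}
\dim\Ext^1(X,Y)=\dim\Hom(X,Y)+\dim\Hom(Y,X)-(\dim X,\dim Y).
\end{equation}
The form on the right is that of the enlarged quiver.

\section{Quiver varieties at a dominant level}

Assume that all $\xi_i$ are real and non-negative, and let $S=\{i:\xi_i=0\}$. We take $\theta_i=0$ on $S$ and $\theta_i=1$ elsewhere. We regard $\N^S$ as a subset of $\N^\calV$, write $\ee_i$ for the unit vectors, and put
$$\nu(\uu)=\big(\w_i-(\uu,\ee_i)\big)_{i\in S}\in\Z^S .$$
For $n\in\Z^S$ and $a\in\N^S$ we abbreviate
$$|a|=\sum_ia_i,\qquad\binom a2=\sum_i\binom{a_i}2,\qquad\qbin na=\prod_i\prod_{j=1}^{a_i}\frac{1-q^{n_i-j+1}}{1-q^j}.$$

Let $\calL(\uu)$ be the set of classes of nilpotent $\Pi$-modules over $\F_q$ of dimension $(1,\uu)$ with no non-zero unframed quotient. These modules are generated at $\infty$, so their automorphisms are scalars. We have
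\begin{equation}\label{core}
|\calL(\uu)|=P(\uu,\w).
\end{equation}
This is known \cite{BSV}. It also follows from (\ref{hausel}) and the case $\theta=(1,\dots,1)$ of the count in Section~\ref{general}, which is independent of the present section.

For $X\in\calL(\uu)$ define $s(X)\in\N^S$ by $s_i(X)=\dim\Hom(\Sigma_i,X)$. The nilpotent $\theta$-stable framed modules of dimension $(1,\uu)$ are the $X\in\calL(\uu)$ with $s(X)=0$. Let $R(\uu)$ be their number. The unframed stable summands of a nilpotent polystable module are supported on $S$ and simple, so they are among the $\Sigma_i$ with $i\in S$. The count in Proposition~\ref{main} is therefore $\sum_{a\in\N^S}R(\vv-a)$.

To find $R(\uu)$, consider for $a\in\N^S$ the sum
$$B_a(\uu)=\sum_{X\in\calL(\uu)}\qbin{s(X)}a .$$
It counts modules $X$ together with a submodule $U\cong\bigoplus\Sigma_i^{a_i}$. The quotient $X'=X/U$ lies in $\calL(\uu-a)$. Conversely, an extension of $X'$ by $U$ lies in $\calL(\uu)$ exactly when the connecting maps $\Hom(U,\Sigma_i)\to\Ext^1(X',\Sigma_i)$ are injective. So, as in \cite{N98}, the pair $(X,U)$ amounts to $X'$ together with an $a_i$-dimensional subspace of $\Ext^1(X',\Sigma_i)$ for each $i\in S$. By (\ref{ext}),
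\begin{equation}\label{extS}
\dim\Ext^1(X',\Sigma_i)=\nu_i(\uu-a)+s_i(X').
\end{equation}
The $q$-Vandermonde identity $\qbin{n+s}a=\sum_{b\le a}q^{b\cdot(n-a+b)}\qbin n{a-b}\qbin sb$ is polynomial in the $q^{n_i}$, so it holds for all $n\in\Z^S$. It gives
$$B_a(\uu)=\sum_{b\le a}q^{b\cdot(\nu(\uu-a)-a+b)}\qbin{\nu(\uu-a)}{a-b}B_b(\uu-a).$$
We iterate this until we reach $B_0$, which is given by (\ref{core}). Finally, the $q$-binomial theorem says
\begin{equation}\label{moebius}
\sum_a(-1)^{|a|}q^{\binom a2}\qbin sa=\delta_{s,0},
\end{equation}
so that $R(\uu)=\sum_a(-1)^{|a|}q^{\binom a2}B_a(\uu)$. With Proposition~\ref{main} we obtain

\begin{theorem}\label{dominant}
For every quiver and every level $\xi\ge0$ we have $\calW_\xi(\vv,\w)=\sum_{a\in\N^S}R(\vv-a)$, where
\begin{equation}\label{closed}
R(\uu)=\sum_{a_1\ge a_2\ge\cdots}(-1)^{|a_1|}q^{\binom{a_1}2}\,P\Big(\uu-\sum_ka_k,\w\Big)\prod_{k\ge1}q^{a_{k+1}\cdot(n_k-a_k+a_{k+1})}\qbin{n_k}{a_k-a_{k+1}}.
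\end{equation}
The sum is over decreasing sequences in $\N^S$, and $n_k=\nu(\uu-a_1-\dots-a_k)$.
\end{theorem}

A shorter formula holds when the full subquiver on $S$ is an $ADE$ Dynkin diagram, as we now assume. Let $\g$ be the corresponding simple Lie algebra, $h$ its Coxeter number and $\rho$ the half sum of its positive roots. We identify $\Z^S$ with the weight lattice by means of the fundamental weights. Then $\nu(\uu)-\nu(\uu+\ee_i)$ is the simple root $\gamma_i$. For a weight $\kappa$ put
$$\epsilon(\kappa)=\sgn\prod_{\gamma>0}\sin\frac{\pi(\kappa+\rho,\gamma)}{h+1}\in\{0,\pm1\},\qquad
m(\kappa)=\frac1{h+1}\sum_{\gamma>0}\binom{(\kappa,\gamma)}2=\frac{h|\kappa|^2-2(\kappa,\rho)}{2(h+1)},$$
where $\gamma$ runs over the positive roots and $|\gamma|^2=2$. For a dominant weight $\lambda$ and $\kappa=\lambda-\sum a_i\gamma_i$, let $P^\lambda_\kappa$ denote the polynomial $P(a,\lambda)$ for the quiver $S$.

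Dividing $X\in\calL(\uu)$ by its largest submodule supported on $S$ gives a $\theta$-stable module $X_0$, say of dimension $(1,\uu')$. The weight $\nu(\uu')$ is dominant by (\ref{extS}). The derivation of (\ref{closed}) remains valid if we count only the modules with a given $X_0$, and the left side then becomes $\delta_{\uu,\uu'}$. This is a unitriangular linear system for their numbers, whose coefficients depend only on $S$ and $\nu(\uu')$. The quiver $S$ with framing $\nu(\uu')$ and $X_0=\Sigma_\infty$ gives the same system. Hence
\begin{equation}\label{fibres}
P(\uu,\w)=\sum_{\uu'\in\uu-\N^S}R(\uu')\,P^{\nu(\uu')}_{\nu(\uu)} .
\end{equation}

We claim that for every dominant $\lambda$
\begin{equation}\label{levelone}
\sum_\kappa\epsilon(\kappa)\,q^{m(\kappa)}P^\lambda_\kappa=1 .
\end{equation}
Let $\varpi$ be the smallest dominant weight congruent to $\lambda$ modulo the root lattice. It is zero or minuscule, so $m(\varpi)=0$. For the affinization of $\g$ write $\Lambda(\kappa,j)=\Lambda_0+\kappa-(\frac12|\kappa|^2+j)\delta$. By \cite{KN} and \cite{FL}, the homology of the quiver varieties with framing $\lambda$ is a level one Demazure module. Precisely, the irreducible module of highest weight $\Lambda(\varpi,0)$ has a Demazure submodule $D$ in which $\Lambda(\kappa,j)$ has multiplicity equal to the coefficient of $q^j$ in $P^\lambda_\kappa$.

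By the Demazure character formula \cite{Kumar}, $\mathrm{ch}\,D$ is obtained from $e^{\Lambda(\varpi,0)}$ by applying a sequence of operators $\Delta_if=(f-e^{-\gamma_i}s_if)/(1-e^{-\gamma_i})$ attached to affine simple roots. Put $\hat\rho=h\Lambda_0+\rho$. For $n\in\Z$, let $\phi_n(f)$ be the alternating sum of the coefficients of $e^{\hat\rho}f$ over the affine Weyl group orbit of $\Lambda(\varpi,n)+\hat\rho$. Since $e^{\hat\rho}(\Delta_if-f)$ is $s_i$-invariant, $\phi_n(\Delta_if)=\phi_n(f)$. Thus $\phi_n(\mathrm{ch}\,D)=\delta_{n,0}$.

It remains to describe the orbit. The affine Weyl group acts on the finite parts of weights of level $h+1$ through the reflections in the hyperplanes $(\,\cdot\,,\gamma)\in(h+1)\Z$. The weight $\varpi+\rho$ is the only one in its class modulo the root lattice that lies in the open fundamental alcove. So the finite parts in the orbit are the $\kappa+\rho$ in this class with $\epsilon(\kappa)\ne0$, and each occurs once, with sign $\epsilon(\kappa)$. The norm
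$$|\Lambda(\kappa,j)+\hat\rho|^2=|\rho|^2-2(h+1)(m(\kappa)+j)$$
is invariant, so the point of the orbit above $\kappa+\rho$ has $j=n-m(\kappa)$. In particular $m(\kappa)$ is an integer, and $\phi_n(\mathrm{ch}\,D)$ is the coefficient of $q^n$ on the left of (\ref{levelone}). This proves the claim.

Now multiply (\ref{fibres}) by $\epsilon(\nu(\uu))q^{m(\nu(\uu))}$ and sum over $\uu\in\vv+\Z^S$. By (\ref{levelone}) the result is the sum of $R(\uu')$ over all $\uu'\in\vv+\Z^S$. Suppose that $\nu(\vv)\le\varpi$ in the dominance order, for a zero or minuscule weight $\varpi$. Then $R(\uu')\neq0$ implies $\nu(\uu')\ge\varpi\ge\nu(\vv)$, that is, $\uu'\le\vv$. Comparing with Theorem~\ref{dominant} gives

\begin{theorem}\label{weyl}
Suppose that $\xi\ge0$ vanishes exactly on an $ADE$ subdiagram $S$, and that $\nu(\vv)\le\varpi$ for a zero or minuscule weight $\varpi$. Then
$$\calW_\xi(\vv,\w)=\sum_{\uu\in\vv+\Z^S}\epsilon(\nu(\uu))\,q^{m(\nu(\uu))}\,P(\uu,\w).$$
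\end{theorem}

The identity (\ref{levelone}) is a level one case of the bosonic formula for restricted paths \cite{SS}. For $\g=\mathfrak{sl}_2$ it is Schur's finite form of the pentagonal number theorem. At $q=1$ it is the quantum dimension identity of Nakajima \cite{N21}, who used it in the same way to compute Euler numbers.

\section{Hilbert schemes of $n$ points on Kleinian singularities}

Let $\Gamma\subset\mathrm{SL}_2(\C)$ be a non-trivial finite subgroup. Let $Q$ be its affine McKay quiver, with extending vertex $0$ and minimal imaginary root $\delta$. We take $\w=\xi=\theta=\ee_0$ and $\vv=n\delta$. Then $S$ is the finite Dynkin diagram, of rank $r$ and with root lattice $L$, and $\nu(\vv)=0$. By \cite{CGGS} the quotient $\mu^{-1}(0)\git_\theta\rmG$ is $\Hilb^n(\C^2/\Gamma)$ with its reduced structure. So Proposition~\ref{main} and Theorem~\ref{weyl} apply to it.

The vectors $\uu$ in Theorem~\ref{weyl} are $n\delta-\kappa$ with $\kappa\in L$, and $\nu(\uu)=\kappa$. The weight $\Lambda_0-\uu$ is conjugate under the affine Weyl group to $\Lambda_0-(n-\frac12|\kappa|^2)\delta$. By \cite{Maffei,Kuz} the smooth quiver variety attached to $\uu$ therefore has the Betti numbers of the Hilbert scheme of $n-\frac12|\kappa|^2$ points on the minimal resolution of $\C^2/\Gamma$. It is empty if this number is negative. The resolution has Poincar\'e polynomial $1+rq$, so G\"ottsche's formula \cite{GS} reads
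$$\sum_nP(n\delta-\kappa,\ee_0)\,z^n=\frac{z^{|\kappa|^2/2}}{\prod_{k\ge1}(1-q^{k-1}z^k)(1-q^kz^k)^r}.$$
Summing over $\kappa$ we arrive at

\begin{theorem}\label{hilb}
The weight polynomials of the Hilbert schemes of points on $\C^2/\Gamma$ have the generating function
$$\sum_{n\ge0}\calW\big(\Hilb^n(\C^2/\Gamma)\big)z^n=\frac{\sum_{\kappa\in L}\epsilon(\kappa)\,q^{m(\kappa)}z^{|\kappa|^2/2}}{\prod_{k\ge1}(1-q^{k-1}z^k)(1-q^kz^k)^r}.$$
\end{theorem}

For the quadric cone $\C^2/\pm1$ the numerator is $1-qz-q^2z^4+(q^5+q^7)z^9-\cdots$. The polynomials for $n=2,3,4$ are
$$1+q+q^2,\qquad 1+q+2q^2+q^3,\qquad 1+q+2q^2+3q^3+2q^4 .$$
At $q=1$, averaging over the Weyl group turns the numerator into $\sum_{\kappa\in L}\zeta^{(\kappa,\rho)}z^{|\kappa|^2/2}$, with $\zeta=e^{2\pi\sqrt{-1}/(h+1)}$. This is the Euler number formula proved in types $A$ and $D$ in \cite{GNS} and in all types in \cite{N21}.

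The first polynomials have positive coefficients, and one might hope that they are all Poincar\'e polynomials, as at generic levels. This fails for every $\Gamma$.

\begin{corollary}\label{odd}
For infinitely many $n$ the polynomial $\calW(\Hilb^n(\C^2/\Gamma))$ has a negative coefficient. For these $n$, both $\Hilb^n(\C^2/\Gamma)$ and $\calM_{\ee_0}(n\delta,\ee_0)$ have non-zero rational cohomology in odd degree.
\end{corollary}

\begin{proof}
If $\epsilon(\kappa)\ne0$ then $\kappa+\rho$ is a regular weight, so
$$f(\kappa):=\tfrac12|\kappa|^2-m(\kappa)=\frac{|\kappa+\rho|^2-|\rho|^2}{2(h+1)}\ge0 .$$
In the variables $a=qz$ and $z$, the series of Theorem~\ref{hilb} is thus the power series
$$Z(a,z)=\frac{\Theta(a,z)}{\prod_{k\ge1}(1-a^{k-1}z)(1-a^k)^r},\qquad\Theta(a,z)=\sum_{\kappa\in L}\epsilon(\kappa)a^{m(\kappa)}z^{f(\kappa)},$$
which converges for $|a|,|z|<1$. Suppose that only finitely many of its coefficients are negative. Then there is a constant $C>0$ with
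\begin{equation}\label{monotone}
|Z(a,z)|\le|Z(a,a)|+C\qquad(0<z\le a<1).
\end{equation}

Put $a=e^{-s}$ and let $s\to0^+$. For fixed $z\in(0,1)$,
$$-s\log\prod_{k\ge1}(1-a^k)\to\frac{\pi^2}6,\qquad-s\log\prod_{k\ge1}(1-a^{k-1}z)\to\Li_2(z)=\sum_{j\ge1}\frac{z^j}{j^2}.$$
The function $\epsilon$ on $L$ is periodic. Its mean is zero, because it changes sign under $\kappa\mapsto s_i(\kappa+\rho)-\rho$. Poisson summation therefore gives $\Theta(a,a)=\sum_\kappa\epsilon(\kappa)e^{-s|\kappa|^2/2}=O(e^{-c/s})$ for some $c\in(0,1)$. Hence
$$\limsup_{s\to0^+}\,s\log(|Z(a,a)|+C)\le(r+1)\frac{\pi^2}6-c .$$

On the other hand, $\Theta(0,z)$ is a polynomial with constant term $1$. So we can fix $z<1$ with $\Theta(0,z)\ne0$ and $\Li_2(z)>\pi^2/6-c$. The function $\Theta(\,\cdot\,,z)$ is holomorphic on the disc $|a|^hz<1$, which contains $a=1$, and it is not identically zero. It therefore vanishes to at most finite order at $a=1$, and
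$$s\log|Z(a,z)|\to r\frac{\pi^2}6+\Li_2(z)>(r+1)\frac{\pi^2}6-c .$$
This contradicts (\ref{monotone}). Each $n$ contributes finitely many coefficients, and a negative coefficient of $\calW$ can only come from odd cohomology.
\end{proof}

For $\Gamma=\{\pm1\}$ the level vanishes at a single vertex. So odd cohomology already occurs at a general point of a single wall.

\section{Quiver varieties at an arbitrary level}\label{general}

Now let $\xi\in\C^\calV$ be arbitrary. Fix $\vv$, choose $\theta$ as in Proposition~\ref{main}, and put $\theta_\infty=-\theta\cdot\vv$. Let $\calC$ be the category of nilpotent $\Pi$-modules $X$ over $\F_q$ such that $\theta\cdot\dim X=0$ and $\theta\cdot\dim U\ge0$ for all $U\subset X$. It is abelian and closed under extensions. Its simple objects are the stable modules, and its semisimple objects are the polystable ones.

For a module of dimension $\alpha$ write $[X]=[\alpha]=q^{\langle\alpha,\alpha\rangle}T^\alpha$, now with an additional variable $T_\infty$. Let $g^X_{Y,U}$ be the number of submodules of $X$ isomorphic to $U$ with quotient isomorphic to $Y$. Riedtmann's formula
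$$\sum_X\frac{g^X_{Y,U}}{|\Aut X|}=\frac{|\Ext^1(Y,U)|}{|\Hom(Y,U)|\,|\Aut U|\,|\Aut Y|}$$
and (\ref{ext}) give
\begin{equation}\label{hall}
\sum_Xg^X_{Y,U}\frac{[X]}{|\Aut X|}=|\Hom(U,Y)|\,\frac{[U]}{|\Aut U|}\,\frac{[Y]}{|\Aut Y|}.
\end{equation}

For a semisimple $Y\in\calC$ set
$$N_Y=\sum_{X\in\calC}|\Hom(X,Y)|\frac{[X]}{|\Aut X|},$$
and let $N$ be this series for $Y=0$. Summing (\ref{hall}) over $U\in\calC$ shows that
\begin{equation}\label{surj}
\sum_{X\in\calC}|\Surj(X,Y)|\frac{[X]}{|\Aut X|}=[Y]N_Y .
\end{equation}
Sorting homomorphisms by their images, we get $N_Y=\sum_{Y'\subset Y}[Y']N_{Y'}$, the sum being over subobjects in $\calC$. Iteration converges as a power series in the $T_i$ and gives
$$N_Y=N\sum_{Y\supset Y_2\supset Y_3\supset\cdots}[Y_2][Y_3]\cdots .$$

For $Y=\bigoplus\Sigma^{a_\Sigma}$ with distinct simple objects $\Sigma$, put
$$q_\Sigma=|\End\Sigma|,\qquad b(Y)=\prod_\Sigma\prod_{j=1}^{a_\Sigma}(1-q_\Sigma^j).$$
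Then $|\Aut Y|/b(Y)=\prod_\Sigma(-1)^{a_\Sigma}q_\Sigma^{\binom{a_\Sigma}2}$. Applying (\ref{moebius}) to each isotypic part of the largest semisimple quotient of $X$, we see that $\sum_Y|\Surj(X,Y)|/b(Y)$ is $1$ for $X=0$ and $0$ otherwise. So (\ref{surj}) implies $\sum_Y[Y]N_Y/b(Y)=1$. The number of chains $Y=Y_1\supset Y_2\supset\cdots$ with successive quotients in given isomorphism classes is the product of Gaussian multinomials $b(Y)/\prod_kb(Y_k/Y_{k+1})$. Therefore
\begin{equation}\label{inverse}
N^{-1}=\sum_{\alpha_1\ge\alpha_2\ge\cdots}\ \prod_{k\ge1}[\alpha_k]\,E(\alpha_k-\alpha_{k+1}),\qquad E(\beta)=\sum_{\substack{Y\in\calC\text{ semisimple}\\ \dim Y=\beta}}\frac1{b(Y)} .
\end{equation}

We now compute $N$ in a second way. The same argument applies with $\theta=0$, that is, to the category of all nilpotent modules. Call its series $N_{\rm nil}$. Its simple objects are the $\Sigma_i$, so in this case $E(\beta)=1/(q)_\beta$, and (\ref{inverse}) becomes
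$$N_{\rm nil}^{-1}\equiv\Phi(\zero)+\frac{qT_\infty}{1-q}\Phi(\w)\pmod{T_\infty^2}.$$
There is no non-zero map from a step of a Harder--Narasimhan filtration to the corresponding quotient. So by (\ref{hall}) the series $N_{\rm nil}$ is the product, over all slopes, of the series of semistable modules of that slope. It follows that $\log N$ consists of the terms $T^\alpha$ of $\log N_{\rm nil}$ with $\theta\cdot\alpha=0$. Write
$$\log\Phi(\zero)=\sum_{\alpha\neq0}c_\alpha(q)T^\alpha,\qquad\Phi_\xi=\exp\Big(\sum_{\xi\cdot\alpha\ne0}c_\alpha(q)T^\alpha\Big).$$
Since $\theta$ and $\xi$ have the same zeros, the coefficient of $T_\infty T^\vv$ in $N^{-1}$ is $q/(1-q)$ times the coefficient of $T^\vv$ in $\Phi(\w)/\Phi_\xi$.

We compare this with the same coefficient in (\ref{inverse}), to which only sequences with $\alpha_1$ framed and all other $\alpha_k$ unframed contribute. Let $R=\sum_\uu R(\uu)T^\uu$ count the nilpotent stable framed modules. Let $E_\zero$ be the sum of $E(\beta)T^\beta$ over unframed $\beta$, and put $E_\w=RE_\zero$. The notation is consistent, because $R=1$ when $\w=\zero$. A stable framed module has endomorphism ring $\F_q$, so it contributes the factor $1-q$ to $b(Y)$. Also $[(1,\alpha)]=q^{1-\w\cdot\alpha}T_\infty[\alpha]$. Cancelling $q/(1-q)$, we find that the coefficients of $T^\vv$ on the two sides of (\ref{equation}) below agree. The same $\theta\in\Z^\calV$ serves for all $\uu\le\vv$, so the coefficients of these $T^\uu$ agree as well. For the rest of the argument we ignore all other monomials.

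The coefficient of $T^\uu$ on the left of (\ref{equation}) is a power of $q$ times $E_\w(\uu)$, plus terms involving only smaller dimension vectors. So the equation determines first $E_\zero$ and then $E_\w$, and their coefficients are rational functions of $q$.

It remains to remove the weights $1/b(Y)$. Put $\Exp f=\exp\sum_{n\ge1}f(q^n,T^n)/n$, and let $\Log$ be its inverse. Let $\sigma(q,T)$ count the absolutely stable unframed objects of $\calC$ over $\F_q$. The stable objects with $q_\Sigma=q^n$ correspond to the Frobenius orbits of length $n$ on the stable objects over $\overline\F_q$. Hence the polystable unframed objects are counted by $\Exp\sigma$, and Euler's identity
$$\sum_{a\ge0}\frac{x^a}{(1-q)\cdots(1-q^a)}=\exp\sum_{n\ge1}\frac{x^n}{n(1-q^n)}$$
gives $E_\zero=\Exp(\sigma/(1-q))$. By induction on the dimension vector, $\sigma$ also has coefficients rational in $q$. The nilpotent polystable framed modules are thus counted by $R\Exp\sigma=E_\w\Exp(-q\Log E_\zero)$. Proposition~\ref{main} now proves our main result.

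\begin{theorem}\label{all}
Let $Q$ be any quiver, let $\w\in\N^\calV$, and let $\xi\in\C^\calV$ be any level. There are unique series $E_\zero$ and $E_\w=\sum_\beta E_\w(\beta)T^\beta$, with constant term $1$ and coefficients in $\mathbb Q(q)$, such that
\begin{equation}\label{equation}
\sum_{\alpha_1\ge\alpha_2\ge\cdots}q^{-\w\cdot\alpha_1}E_\w(\alpha_1-\alpha_2)\prod_{k\ge2}E_\zero(\alpha_k-\alpha_{k+1})\prod_{k\ge1}q^{\langle\alpha_k,\alpha_k\rangle}T^{\alpha_k}=\frac{\Phi(\w)}{\Phi_\xi}
\end{equation}
holds for the framings $\zero$ and $\w$. The weight polynomials of the quiver varieties $\calM_\xi(\vv,\w)$ have the generating function
$$\sum_{\vv\in\N^\calV}\calW_\xi(\vv,\w)\,T^\vv=E_\w\cdot\Exp\big(-q\Log E_\zero\big).$$
\end{theorem}

\begin{remark}
At the level $(1,\dots,1)$ we have $\Phi_\xi=\Phi(\zero)$ and $E_\zero=1$, and (\ref{equation}) is Hausel's formula (\ref{hausel}). At the level $\zero$ we have $\Phi_\xi=1$ and $E_\w(\beta)=1/(q)_\beta$, so $\calW_\xi(\vv,\w)=1$, as it must be for a cone. Theorem~\ref{dominant} solves the recursion (\ref{equation}) at all dominant levels.

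For an example of another kind, let $\w=\zero$, and suppose that the zeros of $\xi$ are the multiples of one vector $\alpha$. Hua's formula \cite{Hua} reads $\Phi(\zero)=\Exp\big(\frac q{1-q}\sum_\beta A_\beta(q^{-1})T^\beta\big)$, where the $A_\beta$ are the Kac polynomials. Put $g=1-\langle\alpha,\alpha\rangle$, $p=q^gA_\alpha(q^{-1})$ and $S^2f=\frac12(f(q)^2+f(q^2))$. Then Theorem~\ref{all} gives
$$\calW_\xi(2\alpha,\zero)=q^{4g-3}A_{2\alpha}(q^{-1})-q^{2g-2}p+S^2p-(1-q)(1-q^{2g-2})\,S^2\Big(\frac p{1-q}\Big).$$

Formula (\ref{hausel}) has been developed in several other directions. Wyss \cite{Wyss} lifted it to a localized Grothendieck ring of varieties, and Bozec, Schiffmann and Vasserot \cite{BSV} counted the points of nilpotent quiver varieties and stacks. In the singular case, Davison \cite{Dav} computed the Borel--Moore homology of the stacks of semistable $\Pi$-modules. Davison, Hennecart and Schlegel Mejia \cite{DHS} determined the intersection cohomology of singular quiver varieties. These two theories are pure and even, and Corollary~\ref{odd} shows that ordinary cohomology behaves differently. The closest earlier results on ordinary cohomology that we know are the Euler number formulas for affine quivers in \cite{GNS,N21,BGS}. Counting stable objects by M\"obius inversion over semisimple ones is an idea of Mozgovoy and Reineke \cite{MR}, who treated quivers without relations. The factor $|\Hom(U,Y)|$ in (\ref{hall}) is absent there, and it is this factor that produces the partitions in (\ref{inverse}).

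We have not determined the individual Betti numbers at singular levels. The theorems above give the alternating sum of their parts of each weight, and by Corollary~\ref{odd} both signs occur.
\end{remark}

\end{document}
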